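# The quantum Frobenius map for all finite-dimensional Nichols algebras of diagonal type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andruskiewitsch, Angiono and Rossi Bertone attached a semisimple Lie algebra $\mathfrak g$ to a finite-dimensional Nichols algebra of diagonal type, and proved that the Lusztig algebra has a quantum Frobenius map onto $U(\mathfrak g_+)$. We show that the whole of $\mathfrak g$ occurs. For every such Nichols algebra we embed the Drinfeld double in a Hopf algebra of divided powers, with a triangular decomposition and a Frobenius map onto $U(\mathfrak g)$, twisted by a bicharacter when necessary. Angiono and Vay recently gave such a construction for one-parameter families. Ours uses neither specialization nor the classification: $\mathfrak g$ appears as the derived algebra of a Lie algebra of outer twisted derivations. We also obtain an intrinsic definition of the Lusztig algebra.

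## 1. Introduction

### 1.1. Quantum groups

The base field $\Bbbk$ is algebraically closed of characteristic $0$. Lusztig's quantum group of divided powers at a root of unity is an extension of the small quantum group by an enveloping algebra [L1]:
$$\mathfrak u_q(\mathfrak g)\hookrightarrow \mathcal U_q(\mathfrak g)\overset{\operatorname{Fr}}{\twoheadrightarrow} U(\mathfrak g).\tag{1.1}$$
Lentner [Le] removed the restrictions on the order of $q$, and found that the target may then live in a braided category. Both results specialize an integral form defined for generic $q$.

### 1.2. Nichols algebras and Lusztig algebras

Let $\mathfrak q=(q_{ij})$ be a $\theta\times\theta$ matrix whose Nichols algebra $\mathcal B=\mathcal B_{\mathfrak q}$ is finite-dimensional; these were classified in [H1]. Let $\chi$ be the corresponding bicharacter of $Q=\mathbb Z^\theta$, let $\mathfrak O$ be the set of Cartan roots, and put $N_\beta=\operatorname{ord}\chi(\beta,\beta)$.

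The Lusztig algebra $\mathcal L_{\mathfrak q}$ [AAR1] is the graded dual of Angiono's distinguished pre-Nichols algebra [A]. Assume that
$$\chi(\alpha,\beta)^{N_\beta}=1\qquad\text{for all }\alpha,\beta\in\mathfrak O.\tag{1.2}$$
The main theorem of [AAR3], combined with [AAR2], gives an exact sequence of braided Hopf algebras
$$\mathcal B\hookrightarrow\mathcal L_{\mathfrak q}\twoheadrightarrow U(\mathfrak g_+).\tag{1.3}$$
Here $\mathfrak g=\mathfrak g_-\oplus\mathfrak h\oplus\mathfrak g_+$ is the semisimple Lie algebra, possibly $0$, with root system
$$\underline{\mathfrak O}=\{\underline\beta:=N_\beta\beta\mid\beta\in\mathfrak O\}.$$
The proof rests on a case-by-case computation in rank 2.

### 1.3. Divided powers

The sequence (1.3) generalizes only the positive part of (1.1). Angiono and Vay [AV] constructed a full analogue of (1.1) when $\mathfrak q$ satisfies a centrality hypothesis and belongs to a one-parameter family in the sense of [AAY]. This covers Cartan type, super type, $\mathfrak{wk}(4)$ and $\mathfrak{br}(2)$. They present their result as a partial answer to the question whether quantum groups of divided powers exist for every finite-dimensional Nichols algebra of diagonal type. The remaining diagrams, such as those of super modular and unidentified type, have no generic version to specialize. We answer the question for all $\mathfrak q$.

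Let $Y=\mathbb Z\underline{\mathfrak O}\subset Q$. Let $\mathfrak u=\mathfrak u_{\mathfrak q}$ be the Drinfeld double of $\mathcal B\#\Bbbk Q$ modulo the central relations $K_\lambda=L_\lambda$, $\lambda\in Y$, and let $G$ be its group of group-likes. It is a bosonization $\mathfrak u=R\#\Bbbk Q$, see §2.3. We write $\mathfrak g_\sigma$ for the colour Lie algebra obtained by twisting $\mathfrak g$ by the bicharacter $\sigma$ of §2.2. Under (1.2), $\mathfrak g_\sigma=\mathfrak g$. Finally, $\bar{\mathfrak q}=(q_{ji}^{-1})$.

**Theorem 1.1.** *Let $\mathfrak q$ be any matrix with $\dim\mathcal B_{\mathfrak q}<\infty$. There is a pointed Hopf algebra $\mathcal U_{\mathfrak q}=\mathcal R\#\Bbbk Q$ containing $\mathfrak u$, with the following properties.*

*(a) There is an exact sequence of braided Hopf algebras*
$$R\hookrightarrow\mathcal R\overset{\operatorname{Fr}}{\twoheadrightarrow}U(\mathfrak g_\sigma).$$

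*(b) The algebras $\mathcal L_{\mathfrak q}$, $\Bbbk G\otimes U(\mathfrak h)$ and $\mathcal L_{\bar{\mathfrak q}}$ embed in $\mathcal U_{\mathfrak q}$, and multiplication is a bijection*
$$\mathcal L_{\mathfrak q}\otimes\big(\Bbbk G\otimes U(\mathfrak h)\big)\otimes\mathcal L_{\bar{\mathfrak q}}\to\mathcal U_{\mathfrak q}.$$
*The sequence in (a) restricts to an exact sequence $\mathcal B\hookrightarrow\mathcal L_{\mathfrak q}\twoheadrightarrow U((\mathfrak g_+)_\sigma)$.*

*(c) If $\chi(Q,Y)=1$, there is an exact sequence of ordinary Hopf algebras*
$$\mathfrak u\hookrightarrow\mathcal U_{\mathfrak q}\twoheadrightarrow U(\mathfrak g).$$

*(d) The Lusztig isomorphisms extend to algebra isomorphisms $\mathcal U_{\rho_i(\mathfrak q)}\to\mathcal U_{\mathfrak q}$.*

Part (b) contains (1.3), and extends it to matrices that do not satisfy (1.2). The main step is to find $\mathfrak g$ among the infinitesimal symmetries of $R$. Let $\mathfrak d(R)$ be the colour Lie algebra of outer twisted derivations of $R$ with degrees in $Y$, see §3.1.

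**Theorem 1.2.** *$\mathfrak d(R)\simeq(\mathfrak g\oplus\mathfrak z)_\sigma$, where $\mathfrak z$ is central, of degree $0$ and of dimension $\theta-\operatorname{rank}\mathfrak g$.*

It is pointed out in [AAR3, §1.4] that the distinguished pre-Nichols algebra lacks an intrinsic definition. The next result supplies one, by duality. Let $\mathrm{Sh}\supset\mathcal B$ be the quantum shuffle algebra, and let $[\ ,\ ]$ be the braided commutator.

**Theorem 1.3.** *$\mathcal L_{\mathfrak q}$ is the subalgebra of $\mathrm{Sh}$ generated by $\mathcal B$ and the homogeneous elements $x$ with degree in $Y$ such that*
$$[x,\mathcal B]\subset\mathcal B,\qquad \Delta(x)-x\otimes1-1\otimes x\in\mathcal B\otimes\mathcal B.$$

Several ideas come from earlier work. Twisted derivations of ordinary Hopf algebras are due to Davydov [D], and adjoining one gives a Hopf Ore extension as in [BOZZ]. For the usual small quantum group, the action of a semisimple group by tensor autoequivalences is studied in [AG, N1, DEN]. Negron [N2] relates twists of quantum Borel algebras to second cohomology. In those papers the symmetries come from Lusztig's algebra. We go in the opposite direction, computing the symmetries first and building the algebra from them.

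Section 2 fixes notation. Section 3 constructs extensions from twisted derivations. Theorem 1.2 is proved in Section 4, and Theorems 1.1 and 1.3 in Section 5, which ends with examples. Results depending on the classification enter only when our positive and negative parts are identified with Lusztig algebras, and in the examples. For one-parameter families we do not compare $\mathcal U_{\mathfrak q}$ with the algebra of [AV], whose Cartan part is normalized differently.

## 2. Preliminaries

### Notation

The standard basis of $Q$ is $(\alpha_i)$, and $Q_+=\sum\mathbb N_0\alpha_i$. We put
$$\widetilde\chi(\alpha,\beta)=\chi(\alpha,\beta)\chi(\beta,\alpha),\qquad \widetilde q_{ij}=q_{ij}q_{ji},\qquad N_i=N_{\alpha_i},\qquad (n)_q=1+q+\dots+q^{n-1}.$$
The degree of a homogeneous element $a$ is $|a|$. We write $H_\varepsilon=\ker\varepsilon$ and $\bar\Delta(x)=\Delta(x)-x\otimes1-1\otimes x$.

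A sequence $H\hookrightarrow A\twoheadrightarrow U$ is called exact if the second map has kernel $H_\varepsilon A$, and $A\simeq H\otimes U$ as a left $H$-module and right $U$-comodule, compatibly with both maps. Then $H$ is the algebra of right coinvariants.

### 2.1. The root system

We use the following standard facts [H2, HY, AA]. Let $\Phi=\Phi^{\mathfrak q}$ be the finite set of roots of $\mathcal B$. Put $c_{ii}=2$ and
$$c_{ij}=-\min\{n\ge0\mid(n+1)_{q_{ii}}(1-q_{ii}^n\widetilde q_{ij})=0\},\qquad j\ne i.$$
Put $s_i(\alpha_j)=\alpha_j-c_{ij}\alpha_i$, and let $\rho_i(\mathfrak q)$ be the matrix of $\chi(s_i\,\cdot\,,s_i\,\cdot\,)$. Then $s_i\Phi^{\rho_i(\mathfrak q)}=\Phi^{\mathfrak q}$.

These reflections generate the Weyl groupoid. Every root is the image of a simple root under the groupoid, and the longest element sends positive roots to negative ones. One has $2\le N_\beta<\infty$ for $\beta\in\Phi$. The set $\Phi$ depends only on the Dynkin diagram, that is, on the function $\gamma\mapsto\chi(\gamma,\gamma)$. It does not change when this function is inverted.

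A root $\beta$ is *Cartan* if $\widetilde\chi(N_\beta\beta,Q)=1$; this agrees with the usual definition by [AAR3, Remark 2.3]. The groupoid therefore transports $\mathfrak O$, $\underline{\mathfrak O}$ and $Y$. Moreover,
$$\widetilde\chi(\lambda,\gamma)=1,\qquad\chi(\lambda,\lambda)=1\qquad(\lambda\in Y,\ \gamma\in Q).\tag{2.1}$$
Part (a) of the next lemma is [AAR3, Theorem 3.7]. We include a direct proof.

**Lemma 2.1.** *(a) $\underline{\mathfrak O}$ is a reduced root system in its real span.*

*(b) $\alpha_i\notin Y$ for all $i$, and $\alpha_i-\alpha_j\notin Y$ for $i\neq j$.*

*Proof.* (a) Let $\alpha_i$ be Cartan and write $s_i\gamma=\gamma-n(\gamma)\alpha_i$. The definition of $c_{ij}$ gives $\widetilde\chi(\alpha_i,\gamma)=q_{ii}^{n(\gamma)}$. Hence $s_i$ preserves $\gamma\mapsto\chi(\gamma,\gamma)$, so it preserves $\Phi$ and $\underline{\mathfrak O}$. For $\lambda\in Y$, (2.1) gives $N_i\mid n(\lambda)$, so $s_i\lambda\in\lambda+\mathbb Z\underline{\alpha_i}$. Transporting by the groupoid gives such a reflection for every Cartan root. The system is reduced because distinct positive roots are not proportional.

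(b) The first claim follows from (2.1), since $q_{ii}\ne1$. Suppose that $\lambda=\alpha_i-\alpha_j\in Y$, and let $t$ be the transposition of $\alpha_i$ and $\alpha_j$. Then $t\gamma-\gamma\in\mathbb Z\lambda$ for all $\gamma$, so $t$ preserves $\gamma\mapsto\chi(\gamma,\gamma)$ by (2.1). Thus $t$ preserves $\underline{\mathfrak O}\cap Q_+$ and permutes the set $\Pi$ of simple roots of $\underline{\mathfrak O}$, which is a basis of $Y$.

Since $t\lambda=-\lambda$, some $\varpi=N_\beta\beta\in\Pi$ is moved by $t$. Then $\varpi-t\varpi=mN_\beta\lambda$ for an integer $m\neq0$. So $\lambda$ has non-integral coordinates in $\Pi$, a contradiction. ∎

### 2.2. Braided conventions

Let $\mathcal V$ be the category of $Q$-graded vector spaces with braiding $a\otimes a'\mapsto\chi(|a|,|a'|)\,a'\otimes a$. It is a subcategory of the Yetter–Drinfeld modules over $\Bbbk Q$. Tensor products of algebras and coalgebras in $\mathcal V$ are braided; for instance,
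$$(a\otimes b)(c\otimes d)=\chi(|b|,|c|)\,ac\otimes bd.$$
We put $[a,a']=aa'-\chi(|a|,|a'|)a'a$ and $\operatorname{ad}a=[a,-]$.

By (2.1), $\chi$ is alternating on $Y$. A *colour Lie algebra* will mean a Lie algebra in the symmetric category of $Y$-graded spaces. Order $\Pi=\{\varpi_1,\varpi_2,\dots\}$, and define a bicharacter $\sigma$ of $Y$ by $\sigma(\varpi_r,\varpi_s)=\chi(\varpi_r,\varpi_s)$ for $r<s$ and $\sigma(\varpi_r,\varpi_s)=1$ otherwise. Then $\chi(\lambda,\mu)=\sigma(\lambda,\mu)\sigma(\mu,\lambda)^{-1}$, and $\sigma=1$ under (1.2).

Multiplying the bracket by $\sigma$ is an equivalence $\mathfrak l\mapsto\mathfrak l_\sigma$ from $Y$-graded Lie algebras to colour Lie algebras [S]. In particular, the PBW theorem holds for a colour Lie algebra $\mathfrak s$, and $\mathfrak s$ is the space of primitive elements of $U(\mathfrak s)$.

### 2.3. The double and the Lusztig isomorphisms

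We follow [H2]. The double is generated by $E_i$ and $F_i$, of degrees $\alpha_i$ and $-\alpha_i$, and by two commuting copies $\{K_\gamma\}$, $\{L_\gamma\}$ of $Q$. The $E_i$ and the $F_i$ satisfy the relations of the Nichols algebras of $\mathfrak q$ and $\mathfrak q^t$ respectively, and
$$K_\gamma yK_\gamma^{-1}=\chi(\gamma,|y|)y,\qquad L_\gamma yL_\gamma^{-1}=\chi(|y|,\gamma)^{-1}y,\qquad E_iF_j-F_jE_i=\delta_{ij}(K_i-L_i).$$
The coproduct is $\Delta E_i=E_i\otimes1+K_i\otimes E_i$ and $\Delta F_i=F_i\otimes L_i+1\otimes F_i$. The group-likes $M_\gamma=K_\gamma L_\gamma^{-1}$ are central for $\gamma\in Y$, and $\mathfrak u$ is obtained by setting these equal to $1$.

The Hopf projection $\pi:\mathfrak u\to\Bbbk Q$, given by $K_\gamma,L_\gamma\mapsto\gamma$ and $E_i,F_i\mapsto0$, has the section $\gamma\mapsto K_\gamma$. Thus $\mathfrak u=R\#\Bbbk Q$, where $R=R_{\mathfrak q}$ is a Hopf algebra in $\mathcal V$. It is generated by $e_i=E_i$, $f_i=F_iL_i^{-1}$ and the group $\Gamma=\{M_\gamma\}\simeq Q/Y$. In $R$,
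$$\begin{gathered}M_\gamma y=\widetilde\chi(\gamma,|y|)\,yM_\gamma,\qquad[e_i,f_j]=\delta_{ij}(M_i-1),\\ \Delta e_i=e_i\otimes1+1\otimes e_i,\qquad\Delta f_i=f_i\otimes1+M_i\otimes f_i.\end{gathered}\tag{2.2}$$

Let $\partial^K_j(y)\otimes e_j$ and $e_j\otimes\partial_j^L(y)$ be the components of $\Delta y$ of the indicated form. The commutation rule $yF_j-F_jy=\partial^K_j(y)K_j-L_j\partial^L_j(y)$ of the double becomes
$$[y,f_j]=\partial_j^K(y)M_j-\chi(|y|-\alpha_j,\alpha_j)^{-1}\partial_j^L(y),\qquad y\in\mathcal B.\tag{2.3}$$

Let $R^{\le}$ be the subalgebra generated by $\Gamma$ and the $f_j$. Multiplication $\mathcal B\otimes R^\le\to R$ is an isomorphism of coalgebras in $\mathcal V$. So the spaces $R_{\mu,\nu}=\mathcal B_\mu R^\le_{-\nu}$, for $\mu,\nu\in Q_+$, form a coalgebra grading. Let $R_i$ be the subalgebra generated by $\Gamma,e_i,f_i$. There are degree-preserving coalgebra retractions
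$$p=\mathrm{id}\otimes\varepsilon:R\to\mathcal B,\qquad p_i:R\to R_i,$$
where $p_i$ kills $R_{\mu,\nu}$ unless $\mu,\nu\in\mathbb N_0\alpha_i$.

Heckenberger's algebra isomorphisms [H2, §6] descend to $T_i:\mathfrak u_{\rho_i(\mathfrak q)}\to\mathfrak u_{\mathfrak q}$. In our generators, with $j\ne i$ and $m=-c_{ij}$, they read
$$\begin{gathered}T_i(K_\gamma)=K_{s_i\gamma},\quad T_i(M_\gamma)=M_{s_i\gamma},\quad T_i(e_i)=f_i,\quad T_i(f_i)=q_{ii}^{-1}e_iM_i^{-1},\\ T_i(e_j)=(\operatorname{ad}e_i)^me_j,\qquad T_i(f_j)\in\Bbbk^\times(\operatorname{ad}f_i)^mf_j.\end{gathered}\tag{2.4}$$
In particular, $T_i(R_{\rho_i(\mathfrak q)})=R_{\mathfrak q}$. The quantum Serre relations $(\operatorname{ad}e_i)^{m+1}e_j=0=(\operatorname{ad}f_i)^{m+1}f_j$ hold in $R$.

### 2.4. Shuffle algebras and Lusztig algebras

The algebra $\mathrm{Sh}$ is the graded dual of the braided tensor algebra, with the pairing convention of [AAR3, §2.4]. It is a Hopf algebra in $\mathcal V$ with a basis of words, and its coproduct is deconcatenation. Its primitive elements are spanned by the letters $e_j$, which generate $\mathcal B$ [Ro].

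Let $\widetilde{\mathcal B}$ be the distinguished pre-Nichols algebra, so that $\mathcal B\subset\mathcal L_{\mathfrak q}\subset\mathrm{Sh}$. We need three facts from [A], see also [AAR3, §2.3]. They are used only in §5.1.

- $\widetilde{\mathcal B}$ has a PBW basis in root vectors $x_\beta$, $\beta\in\Phi_+$. The height of $x_\beta$ is infinite if $\beta$ is Cartan, and is $N_\beta$ otherwise.
- The elements $z_\beta=x_\beta^{N_\beta}$, $\beta\in\mathfrak O_+$, commute with all homogeneous elements up to non-zero scalars.
- The $z_\beta$ generate the kernel of $\widetilde{\mathcal B}\to\mathcal B$.

## 3. Extensions arising from twisted derivations

### 3.1. Twisted derivations

Let $H$ be a bialgebra in $\mathcal V$ and let $\lambda\in Y$. For a linear map $d:H\to H$ of degree $\lambda$, put
$$d^{(2)}(a\otimes a')=d(a)\otimes a'+\chi(\lambda,|a|)\,a\otimes d(a').$$
A *twisted derivation of degree $\lambda$* is a pair $\delta=(d,\phi)$, with $d$ of degree $\lambda$, $\varepsilon d=0$ and $\phi\in(H_\varepsilon\otimes H_\varepsilon)_\lambda$, such that
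$$d(aa')=d(a)a'+\chi(\lambda,|a|)\,a\,d(a'),\tag{3.1}$$
$$\Delta d(a)=d^{(2)}\Delta(a)+[\phi,\Delta a],\tag{3.2}$$
$$\phi\otimes1+(\Delta\otimes\mathrm{id})\phi=1\otimes\phi+(\mathrm{id}\otimes\Delta)\phi.\tag{3.3}$$
This is the definition of [D], adapted to $\mathcal V$ and with the sign of $\phi$ changed. Let $\mathfrak D(H)=\bigoplus_{\lambda\in Y}\mathfrak D(H)_\lambda$ be the space they span. By (2.1) and (3.1),
$$d[a,a']=[da,a']+\chi(\lambda,|a|)[a,da'].$$

For a bialgebra $A\supset H$ in $\mathcal V$, put
$$\mathcal N(A,H)=\bigoplus_{\lambda\in Y}\{x\in A_\lambda\mid\varepsilon(x)=0,\ [x,H]\subset H,\ \bar\Delta x\in H\otimes H\}.$$
If $|x|\in Y$, then (2.1) gives $\operatorname{ad}(x\otimes1+1\otimes x)=(\operatorname{ad}x)^{(2)}$ on $A\otimes A$. Hence
$$\tau(x)=(\operatorname{ad}x|_H,\bar\Delta x)$$
is a twisted derivation for every homogeneous $x\in\mathcal N(A,H)$. The same identity shows that $\mathcal N(A,H)$ is closed under brackets, and that $\tau[x,x']=[\tau x,\tau x']$, where
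$$[(d,\phi),(d',\phi')]=\big([d,d'],\ d^{(2)}\phi'-\chi(\lambda,\lambda')\,d'^{(2)}\phi+[\phi,\phi']\big).\tag{3.4}$$

Conversely, let $\mathfrak E\subset\mathfrak D(H)$ be a graded subspace. Adjoin to $H$ generators $x_\delta$, linear in $\delta=(d,\phi)\in\mathfrak E$, subject only to $[x_\delta,a]=d(a)$. By (3.1), the resulting algebra $H\{\mathfrak E\}$ is $H\otimes T(\mathfrak E)$ as a vector space. By (3.2) and (3.3), it is a bialgebra with
$$\Delta x_\delta=x_\delta\otimes1+1\otimes x_\delta+\phi,$$
and $\tau(x_\delta)=\delta$. Taking $\mathfrak E=\mathfrak D(H)$, we see that (3.4) makes $\mathfrak D(H)$ a colour Lie algebra.

Put $H^\circ=\bigoplus_{\lambda\in Y}(H_\varepsilon)_\lambda$. Since $[\delta,\tau(a)]=\tau(da)$, the *inner* twisted derivations $\tau(H^\circ)$ form an ideal. We set
$$\mathfrak d(H)=\mathfrak D(H)/\tau(H^\circ).$$

### 3.2. The extension

Assume now that $H$ is a pointed Hopf algebra whose group-likes have degree $0$, and that $H^\circ$ contains no non-zero primitive element. Then $\tau$ is injective on $H^\circ$.

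Let $\mathfrak s\subset\mathfrak d(H)$ be a graded subalgebra, with preimage $\mathfrak E\subset\mathfrak D(H)$. Let $H\langle\mathfrak s\rangle$ be the quotient of $H\{\mathfrak E\}$ by the relations
$$[x_\delta,x_{\delta'}]=x_{[\delta,\delta']},\qquad x_{\tau(a)}=a\qquad(\delta,\delta'\in\mathfrak E,\ a\in H^\circ).\tag{3.5}$$

**Proposition 3.1.** *(a) $H\langle\mathfrak s\rangle$ is a pointed Hopf algebra in $\mathcal V$ containing $H$. If the $\delta_r\in\mathfrak E$ lift an ordered homogeneous basis of $\mathfrak s$, then the ordered monomials in the $x_{\delta_r}$ are a basis of $H\langle\mathfrak s\rangle$ as a left $H$-module.*

*(b) The assignment $a\mapsto\varepsilon(a)$, $x_\delta\mapsto\delta\bmod\tau(H^\circ)$ gives an exact sequence*
$$H\hookrightarrow H\langle\mathfrak s\rangle\overset{\operatorname{Fr}}{\twoheadrightarrow}U(\mathfrak s).$$

*(c) Let $A\supset H$ be a bialgebra in $\mathcal V$. Let $\mathcal M\subset\mathcal N(A,H)$ be a graded Lie subalgebra containing $H^\circ$ on which $\tau$ is injective, and let $\mathfrak s=\tau(\mathcal M)/\tau(H^\circ)$. Then $x_{\tau(y)}\mapsto y$ defines an injective bialgebra map $H\langle\mathfrak s\rangle\to A$ that is the identity on $H$.*

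*Proof.* (a) Imposing only the first family in (3.5) gives the smash product $S=H\#U(\mathfrak E)$. In $S$, the elements $w_a=x_{\tau(a)}-a$ satisfy
$$[w_a,H]=0,\qquad[x_\delta,w_a]=w_{d(a)},\qquad[w_a,w_{a'}]=w_{[a,a']}.$$
The first two identities show that $\sum_aSw_a$ is a two-sided ideal.

Fix an ordered homogeneous basis of $H^\circ$. By the PBW theorem for $\mathfrak E$, a left $H$-basis of $S$ is given by the products $\mathbf x\mathbf w$, where $\mathbf x$ is an ordered monomial in the $x_{\delta_r}$ and $\mathbf w$ is one in the $w_a$. By the third identity, the ideal is spanned over $H$ by the products with $\mathbf w\neq1$. This proves the assertion about bases.

The relators in (3.5) lie in the kernel of $\tau$, so they are primitive in $H\{\mathfrak E\}$ and generate a biideal. The filtration by the number of factors $x_\delta$ is a coalgebra filtration starting with $H$. So the coradical lies in $H$, and an antipode exists.

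(b) The assignment respects the relations and the coproduct. The algebra map $(\mathrm{id}\otimes\operatorname{Fr})\Delta$ sends $a$ to $a\otimes1$, and $x_\delta$ to $x_\delta\otimes1+1\otimes\operatorname{Fr}(x_\delta)$. Hence the isomorphism $H\otimes U(\mathfrak s)\to H\langle\mathfrak s\rangle$ given by the ordered monomials is colinear, and exactness follows.

(c) The relations (3.5) hold in $A$ because $\tau$ is injective on $\mathcal M$. So we have a bialgebra map. A coalgebra map defined on a pointed coalgebra is injective if it is injective on each space of skew-primitive elements [Ra, §4.3]. After translating by a group-like, it suffices to consider $z$ in the kernel with $\Delta z=z\otimes1+g\otimes z$.

Then $\operatorname{Fr}(z)$ is primitive, so it equals $\operatorname{Fr}(x_{\tau(y)})$ for some $y\in\mathcal M$. The element $z-gx_{\tau(y)}$ is coinvariant, so it lies in $H$. Mapping to $A$, we get $gy\in H$, that is, $y\in H^\circ$. Thus $z\in H$, and so $z=0$. ∎

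### 3.3. Twists

A *twist* is an invertible $J\in(H\otimes H)_0$ with $(\varepsilon\otimes\mathrm{id})J=(\mathrm{id}\otimes\varepsilon)J=1$ and
$$(J\otimes1)(\Delta\otimes\mathrm{id})(J)=(1\otimes J)(\mathrm{id}\otimes\Delta)(J).$$
The algebra $H$ with the coproduct $\Delta^J=J\Delta(-)J^{-1}$ is a bialgebra $H^J$ in $\mathcal V$.

**Lemma 3.2.** *The map $(d,\phi)\mapsto\big(d,(J\phi-d^{(2)}J)J^{-1}\big)$ is an isomorphism $\mathfrak D(H)\to\mathfrak D(H^J)$. For $a\in H^\circ$, it sends the inner twisted derivation of $a$ to that of $a$.*

*Proof.* The element $J$ is also a twist of $A=H\{\mathfrak D(H)\}$. If $x\in\mathcal N(A,H)$ and $\tau(x)=(d,\phi)$, then
$$\Delta^Jx=x\otimes1+1\otimes x+(J\phi-d^{(2)}J)J^{-1}.$$
So $x\in\mathcal N(A^J,H^J)$, and the map preserves brackets and inner elements. Its inverse is given by the twist $J^{-1}$ of $H^J$. ∎

## 4. Determination of $\mathfrak d(R)$

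Write $\mathfrak d=\mathfrak d(R)$. To prove Theorem 1.2 we bound $\mathfrak d$ by a cohomology group, use the Weyl groupoid to reduce to simple roots, and construct a copy of $\mathfrak{sl}_2$ at each Cartan vertex.

### 4.1. An upper bound

**Lemma 4.1.** *Let $z\in R$ be homogeneous with $\Delta z=z\otimes1+M_\nu\otimes z$. Then $z$ is a multiple of $1-M_\nu$, or of some $e_j$ with $\nu\in Y$, or of some $f_j$ with $\nu\in\alpha_j+Y$.*

*Proof.* Each component of $z$ in a space $R_{\mu,\mu'}$ satisfies the same equation. The component $R_{\mu,\mu'}\to R_{\mu,0}\otimes R_{0,\mu'}$ of $\Delta$ is injective, so $z$ has no component with both $\mu$ and $\mu'$ non-zero. Thus $z$ lies in $\mathcal B\,\Bbbk\Gamma$ or in $R^\le$. There the claim holds because the primitive elements of a Nichols algebra have degree one. ∎

By Lemma 2.1(b), the hypotheses of §3.2 therefore hold for $R$ and for $\mathcal B$. For $h\in\operatorname{Hom}(Q,\Bbbk)$, put $d_h(a)=h(|a|)a$. Then $(d_h,0)\in\mathfrak D(R)_0$, and by (3.4) it acts on $\mathfrak D(R)_\lambda$ as the scalar $h(\lambda)$.

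**Lemma 4.2.** *Let $(d,\phi)\in\mathfrak D(R)_\lambda$. Then $d(\Gamma)=0$. If $\phi=0$, then $d=0$ when $\lambda\ne0$, and $d=d_h$ for some $h$ when $\lambda=0$.*

*Proof.* By (2.1) and (2.2), $\phi$ commutes with $M_\gamma\otimes M_\gamma$. By (3.2), $d(M_\gamma)M_\gamma^{-1}$ is then primitive of degree $\lambda\in Y$, so it is $0$.

Let $\phi=0$. Then $d(e_j)$ is primitive of degree $\lambda+\alpha_j$. Also $d(f_j)$ has degree $\lambda-\alpha_j$ and satisfies the equation of Lemma 4.1 with $\nu=\alpha_j$. By Lemmas 4.1 and 2.1(b), both vanish if $\lambda\neq0$. If $\lambda=0$, they are multiples of $e_j$ and $f_j$, and the relation $[e_j,f_j]=M_j-1\neq0$ forces the two scalars to be opposite. ∎

For a coalgebra $C$ with a group-like $1$, let $\mathsf H^\bullet(C)=\operatorname{Cotor}^\bullet_C(\Bbbk,\Bbbk)$ be the cohomology of the cobar complex. Thus $\mathsf H^1(C)$ is the space of primitive elements, and $\mathsf H^2(C)$ is the space of solutions of (3.3) modulo $\bar\Delta(C)$.

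**Lemma 4.3.** *(a) $\mathfrak d_0\simeq\operatorname{Hom}(Q,\Bbbk)$, via $h\mapsto(d_h,0)$.*

*(b) $\mathfrak d_\lambda=0$ unless $\lambda\in Q_+\cup-Q_+$.*

*(c) If $m>0$ and $\mathfrak d_{m\alpha_i}\neq0$, then $m=N_i$, the root $\alpha_i$ is Cartan, and $\dim\mathfrak d_{m\alpha_i}=1$.*

*(d) If $0\ne\lambda\in Q_+$, each class in $\mathfrak d_\lambda$ has a representative with $\phi\in\mathcal B\otimes\mathcal B$.*

*Proof.* Take the cobar resolutions of $\Bbbk$ by cofree comodules over $\mathcal B$ and over $R^\le$. Their braided tensor product is a resolution of $\Bbbk$ by cofree comodules over $\mathcal B\otimes R^\le\simeq R$. Its coinvariants form the tensor product of the two cobar complexes. Hence $\mathsf H^\bullet(R)\simeq\mathsf H^\bullet(\mathcal B)\otimes\mathsf H^\bullet(R^\le)$ as $Q$-graded spaces. Lemmas 4.1 and 2.1(b) give $\mathsf H^1(R^\le)=0$, so
$$\mathsf H^2(R)\simeq\mathsf H^2(\mathcal B)\oplus\mathsf H^2(R^\le).$$
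The first summand has degrees in $Q_+\setminus0$. The second has degrees in $-Q_+\setminus0$, because its part of degree $0$ is $\mathsf H^2(\Bbbk\Gamma)=0$.

By Lemma 4.2, the map $\mathfrak d_\lambda\to\mathsf H^2(R)_\lambda$ induced by $(d,\phi)\mapsto\phi$ is injective for $\lambda\neq0$. For $\lambda=0$, its kernel consists of the classes of the $(d_h,0)$. No non-zero $(d_h,0)$ is inner, since $R^\circ$ has no non-zero primitive element. This proves (a) and (b).

In degree $m\alpha_i$, the cobar complex of $\mathcal B$ is that of the coalgebra dual to $\Bbbk[t]/(t^{N_i})$. Its second cohomology is one-dimensional and sits in degree $N_i\alpha_i$. If $\mathfrak d_{N_i\alpha_i}\neq0$, then $N_i\alpha_i\in Y$, so $\alpha_i$ is Cartan by (2.1). This proves (c).

Finally, let $0\neq\lambda\in Q_+$. The map $\mathsf H^2(\mathcal B)_\lambda\to\mathsf H^2(R)_\lambda$ is split by $p$, and both sides have the same finite dimension. So it is bijective, which gives (d). ∎

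### 4.2. Action of the Weyl groupoid

In this subsection and in §4.4 we fix $i$, and abbreviate
$$\alpha=\alpha_i,\quad q=q_{ii},\quad N=N_i,\quad e=e_i,\quad f=f_i,\quad M=M_i.$$
The next lemma is an analogue of [L2, 37.3.2]; for a categorical version see [HS]. We prove the explicit form that we need.

**Lemma 4.4.** *Put $X=e\otimes f$ and*
$$J=\sum_{n=0}^{N-1}\frac{(-q)^{-n}}{(n)_q!}X^n.$$
*Then $J$ is a twist of $R$, and $T_i:R_{\rho_i(\mathfrak q)}\to R^J$ is a bialgebra isomorphism once the source is regraded by $s_i$. Consequently $\mathfrak d(R_{\rho_i(\mathfrak q)})\simeq\mathfrak d(R)$, with degree $\lambda$ sent to degree $s_i\lambda$.*

*Proof.* Since $X$ is nilpotent, $J$ is invertible. It commutes with every $M_\gamma\otimes M_\gamma$. Direct multiplication gives
$$\begin{gathered}{}[X,y\otimes1]=\chi(\alpha,|y|)^{-1}[e,y]\otimes f,\qquad[X,1\otimes y]=-\chi(|y|,\alpha)\,e\otimes[y,f],\\ [X,M_\gamma\otimes y]=eM_\gamma\otimes[f,y]\quad\text{if }|y|=-\gamma.\end{gathered}\tag{4.1}$$
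By induction on $n$,
$$\begin{aligned}(1\otimes e)X^n&=X^n(1\otimes e)+q(n)_q\big((e\otimes M)X^{n-1}-X^{n-1}(e\otimes1)\big),\\ X^n(f\otimes1)&=(f\otimes1)X^n+q(n)_q\big(X^{n-1}(M\otimes f)-(1\otimes f)X^{n-1}\big).\end{aligned}$$
Summing over $n$, and using $e^N=f^N=0$, we obtain
$$\Delta^Je=e\otimes M+1\otimes e,\qquad\Delta^Jf=f\otimes1+1\otimes f.\tag{4.2}$$

In $R^{\otimes3}$ we have $X_{23}X_{13}=qX_{13}X_{23}$ and $X_{13}X_{12}=qX_{12}X_{13}$. The $q$-binomial theorem and (4.2) give $(\Delta\otimes\mathrm{id})J=J_{13}J_{23}$ and $(\mathrm{id}\otimes\Delta^J)J=J_{12}J_{13}$. So both sides of the twist equation equal $J_{12}J_{13}J_{23}$.

By (2.4) and (4.2), $T_i$ respects the coproduct on $\Gamma$, $e_i$ and $f_i$. Let $j\ne i$ and $m=-c_{ij}$, and put
$$e'=(\operatorname{ad}e)^me_j,\qquad f'=(\operatorname{ad}f)^mf_j,\qquad \gamma'=\alpha_j+m\alpha.$$
For homogeneous $y$ we have $[\Delta e,y\otimes1]=[e,y]\otimes1$ and $[\Delta^Je,1\otimes y]=1\otimes[e,y]$. The first identity gives
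$$\Delta e'=e'\otimes1+(\operatorname{ad}\Delta e)^m(1\otimes e_j).$$
By (4.1) and the Serre relation, $J$ commutes with $e'\otimes1$ and with $1\otimes e_j$. Conjugating by $J$ and using the second identity, we get $\Delta^Je'=e'\otimes1+1\otimes e'$.

Similarly, for $|y|=-\gamma$ we have $[\Delta f,M_\gamma\otimes y]=M_{\gamma+\alpha}\otimes[f,y]$ and $[\Delta^Jf,y\otimes1]=[f,y]\otimes1$. So
$$\Delta f'=M_{\gamma'}\otimes f'+(\operatorname{ad}\Delta f)^m(f_j\otimes1).$$
By (4.1), $J$ commutes with $M_{\gamma'}\otimes f'$ and with $f_j\otimes1$. Hence $\Delta^Jf'=M_{\gamma'}\otimes f'+f'\otimes1$.

Thus $T_i$ respects the coproduct on all generators. The last assertion follows from Lemma 3.2. ∎

### 4.3. Twisted derivations of positive degree

Put $\mathcal N=\mathcal N(\mathrm{Sh},\mathcal B)$.

**Lemma 4.5.** *Let $0\neq\lambda\in Y\cap Q_+$.*

*(a) For $x\in\mathcal N_\lambda$ there is a unique twisted derivation of $R$ of the form $\widetilde\tau(x)=(d,\bar\Delta x)$. One has $d|_{\mathcal B}=\operatorname{ad}x$, and $d(f_j)$ is the right-hand side of (2.3) with $y=x$.*

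*(b) The map $\widetilde\tau$ induces a bijection $\mathcal N_\lambda/\mathcal B_\lambda\to\mathfrak d_\lambda$.*

*Proof.* (a) Uniqueness follows from Lemma 4.2. For existence, repeat the construction of $R$ with $\mathrm{Sh}$ in place of $\mathcal B$, and with the free algebra on the $F_j$ in place of the negative Nichols algebra. The skew pairing that defines the double still exists, since it can be prescribed on the free generators: $F_j$ reads off the coefficient of $e_j$. We obtain a Hopf algebra
$$\widehat R=\mathrm{Sh}\otimes\Bbbk\Gamma\otimes\Bbbk\langle f_1,\dots,f_\theta\rangle$$
in $\mathcal V$, in which (2.3) holds for all $y\in\mathrm{Sh}$.

It contains the Hopf subalgebra $R'=\mathcal B\otimes\Bbbk\Gamma\otimes\Bbbk\langle f_1,\dots,f_\theta\rangle$. We have $R=R'/I$ with $I=\mathcal B\otimes\Bbbk\Gamma\otimes\mathcal J$, where $\mathcal J$ is the ideal of relations among the $f_j$ in $R$.

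The element $x$ commutes with $\Gamma$. Moreover $\partial^K_j(x),\partial^L_j(x)\in\mathcal B$, because $\bar\Delta x\in\mathcal B\otimes\mathcal B$. So $x\in\mathcal N(\widehat R,R')$, and it defines a twisted derivation $(d,\bar\Delta x)$ of $R'$. It remains to prove that $d(\mathcal J)\subset I$.

Let $r\in\mathcal J$ have degree $-\nu$. Assume inductively that $d(\mathcal J')\subset I$, where $\mathcal J'$ is the span of the components of $\mathcal J$ of smaller height. Let $z\in R$ be the image of $d(r)$. Since $I$ is a Hopf ideal,
$$\Delta r\in r\otimes1+M_\nu\otimes r+\Gamma\mathcal J'\otimes R'+R'\otimes\Gamma\mathcal J'.$$
Projecting (3.2) to $R\otimes R$ gives $\Delta z=z\otimes1+M_\nu\otimes z$.

Now $z$ has degree $\lambda-\nu$, and we apply Lemma 4.1. If this degree is $0$, then $M_\nu=1$ and $z=0$. A non-zero multiple of $e_j$ would force $\alpha_j\in Y$. So $z=cf_j$ for some $j$ and some $c\in\Bbbk$. Finally, $[e_j,r]\in\Bbbk\Gamma\mathcal J'$, so the left-hand side of
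$$d[e_j,r]=[de_j,r]+\chi(\lambda,\alpha_j)[e_j,dr]$$
lies in $I$. So does $[de_j,r]$. Therefore $0=[e_j,z]=c(M_j-1)$, and $c=0$.

(b) For $x\in\mathcal B_\lambda$, $\widetilde\tau(x)$ is inner. Conversely, suppose that $\widetilde\tau(x)=\tau(a)$ with $a\in R^\circ$. Applying $p\otimes p$ gives $\bar\Delta x=\bar\Delta p(a)$. So $x-p(a)$ is primitive in $\mathrm{Sh}$ of degree $\lambda\in Y$, and $x=p(a)\in\mathcal B$.

For surjectivity, take a representative $(d,\phi)$ with $\phi\in\mathcal B\otimes\mathcal B$, as in Lemma 4.3(d). Since $\mathrm{Sh}$ is the graded dual of a free algebra, $\mathsf H^2(\mathrm{Sh})=0$. So $\phi=\bar\Delta x$ with $x\in\mathrm{Sh}_\lambda$. By (3.2),
$$\bar\Delta(de_j)=[\phi,\Delta e_j]\in\mathcal B\otimes\mathcal B.$$
Thus $de_j-p(de_j)$ is a primitive element of $\ker p$. It vanishes by Lemma 4.1, so $de_j\in\mathcal B$.

In $\mathrm{Sh}$ we also have $\bar\Delta[x,e_j]=[\phi,\Delta e_j]$. So $[x,e_j]-de_j$ is primitive of height at least $2$, and it vanishes. Hence $x\in\mathcal N_\lambda$, and $(d,\phi)=\widetilde\tau(x)$ by (a). ∎

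### 4.4. Cartan vertices

**Lemma 4.6.** *If $\alpha=\alpha_i$ is Cartan, there are $\delta^\pm\in\mathfrak D(R)_{\pm N\alpha}$ such that $[\delta^+,\delta^-]$ is congruent, modulo inner twisted derivations, to some $(d_h,0)$ with $h(\alpha)\neq0$.*

*Proof.* **Step 1: construction.** Let $e^{(n)}\in\mathrm{Sh}$ be the word $i^n$. For $n<N$ it equals $e^n/(n)_q!$ and lies in $\mathcal B$. The element $x=e^{(N)}$ commutes with $e$, and
$$\bar\Delta x=\sum_{0<s<N}e^{(s)}\otimes e^{(N-s)}\in\mathcal B\otimes\mathcal B.$$
For $j\neq i$, Rosso's formula [Ro] for the iterated adjoint action reads
$$\sum_{s=0}^n(-1)^sq^{s(s-1)/2}q_{ij}^s\,e^{(n-s)}e_je^{(s)}=\prod_{r=0}^{n-1}(1-q^r\widetilde q_{ij})\cdot(\text{the word }i^nj).$$
It is a polynomial identity in the entries of $\mathfrak q$, so it also holds at roots of unity.

Take $n=N$. The product equals $1-\widetilde q_{ij}^{\,N}=0$. The terms $s=0$ and $s=N$ add up to $[x,e_j]$, and the other terms lie in $\mathcal B$. Thus $x\in\mathcal N$, and we put $\delta^+=(d^+,\phi^+)=\widetilde\tau(x)$.

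The root $\alpha$ is also Cartan for $\rho_i(\mathfrak q)$. Let $\delta^-=(d^-,\phi^-)$ be the image, under Lemmas 4.4 and 3.2, of the analogue of $\delta^+$ for $\rho_i(\mathfrak q)$. By (2.3) and (2.4),
$$d^+e=0,\qquad d^+f=\frac{e^{N-1}(M-q)}{(N-1)_q!},\qquad d^-f=0,\qquad d^-e=\frac{qf^{N-1}(1-qM)}{(N-1)_q!}.$$
Both $d^\pm$ preserve $R_i$. Since $J\in R_i\otimes R_i$, both $\phi^\pm$ lie in $R_i\otimes R_i$.

By Lemma 4.3(a), we can write $[\delta^+,\delta^-]=(d_h,0)+\tau(a)$ with $a\in R^\circ$ of degree $0$. By (3.4), $\bar\Delta a\in R_i\otimes R_i$. So $a-p_i(a)$ is primitive of degree $0$, and $a\in R_i$.

**Step 2: a test module.** Put $c_k=(k)_{q^{-1}}(q^{1-k}-1)$. Then $c_0=c_1=c_N=0$, the other $c_k$ with $k<N$ are non-zero, and
$$c_{k+1}-q^{-1}c_k=q^{-2k}-1.$$
It follows that the formulas below define a graded $R_i$-module $W$ with basis $v_0,\dots,v_N$, where $|v_k|=-k\alpha$:
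$$\begin{gathered}M_\gamma v_k=\widetilde\chi(\gamma,\alpha)^{-k}v_k,\qquad fv_k=v_{k+1}\ \ (k\le N-2),\qquad fv_{N-1}=fv_N=0,\\ ev_0=0,\qquad ev_k=c_kv_{k-1}\ \ (1\le k\le N-1),\qquad ev_N=v_{N-1}.\end{gathered}$$
Its endomorphisms of degree $0$ are scalars. The group $\Gamma$ fixes $v_0$ and $v_N$, and $ev_0=fv_N=0$. Hence $(R_i)_0$ acts on these two vectors through $\varepsilon$.

The operator $d^+f$ sends $v_N$ to a non-zero multiple of $v_1$ and kills the other basis vectors. The operator $d^-e$ sends $v_0$ to a non-zero multiple of $v_{N-1}$ and kills the other basis vectors.

Define $X^\pm\in\operatorname{End}W$ by $X^+v_N=t_+v_0$ and $X^-v_0=t_-v_N$, and by $0$ on the other basis vectors. Neither $v_0$ nor $v_N$ occurs in the image of $e$ or $f$, so $X^\pm e=X^\pm f=0$. Also $eX^+=fX^-=0$, and $X^\pm$ commute with $\Gamma$. Therefore there are non-zero scalars $t_\pm$ for which
$$X^\pm y-yX^\pm=d^\pm(y)\quad\text{on }W,\qquad\text{for all }y\in R_i.$$
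No factors $\chi$ appear here, since $\chi(N\alpha,\mathbb Z\alpha)=1$.

Let $\hat h\,v_k=-kh(\alpha)v_k$. The operator $[X^+,X^-]-a-\hat h$ has degree $0$ and commutes with $R_i$, so it is a scalar. It acts on $v_0$ by $t_+t_-$, and on $v_N$ by $-t_+t_-+Nh(\alpha)$. Thus $Nh(\alpha)=2t_+t_-\neq0$. ∎

### 4.5. Proof of Theorem 1.2

Let $\lambda\ne0$ with $\mathfrak d_\lambda\neq0$. By Lemmas 4.4 and 4.3(b), every image of $\lambda$ under the Weyl groupoid lies in $Q_+\cup-Q_+$. The longest element exchanges $Q_+$ and $-Q_+$. So some image $\mu$ of $\lambda$ lies in $Q_+$ and satisfies $s_i\mu\in-Q_+$ for some $i$.

As $s_i$ changes only the $i$-th coordinate, $\mu=m\alpha_i$ with $m>0$. By Lemma 4.3(c), $\lambda\in\underline{\mathfrak O}$ and $\dim\mathfrak d_\lambda=1$.

Write $\mathfrak d=\mathfrak l_\sigma$ for an ordinary graded Lie algebra $\mathfrak l$. It is finite-dimensional, and the abelian subalgebra $\mathfrak l_0=\operatorname{Hom}(Q,\Bbbk)$ acts on $\mathfrak l_\lambda$ with weight $\lambda$. Every Cartan root is the image of a simple Cartan root under the groupoid. By Lemmas 4.4 and 4.6, the spaces $\mathfrak l_{\pm\lambda}$ generate a copy of $\mathfrak{sl}_2$ for every $\lambda\in\underline{\mathfrak O}$.

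The radical of $\mathfrak l$ is stable under $\mathfrak l_0$, so it is graded. It contains no $\mathfrak l_\lambda$ with $\lambda\in\underline{\mathfrak O}$, since it would then contain $\mathfrak{sl}_2$. So it lies in $\mathfrak l_0$ and, being an ideal, is central. Hence $\mathfrak l$ is reductive, with Cartan subalgebra $\mathfrak l_0$ of dimension $\theta$ and root system $\underline{\mathfrak O}$. ∎

## 5. The quantum Frobenius map

We identify $\mathfrak g_\sigma$ with $[\mathfrak d,\mathfrak d]$ and define
$$\mathcal R=\mathcal R_{\mathfrak q}=R\langle\mathfrak g_\sigma\rangle,\qquad\mathcal U_{\mathfrak q}=\mathcal R\#\Bbbk Q.$$
Theorem 1.1(a) is then Proposition 3.1(b). By Lemma 4.2, the first relation in (2.2) holds throughout $\mathcal R$.

### 5.1. The positive part

Let $\mathcal L\subset\mathrm{Sh}$ be the subalgebra generated by $\mathcal B$ and $\mathcal N$. The map $\widetilde\tau:\mathcal N\to\mathfrak D(R)$ preserves brackets, because a twisted derivation of non-zero degree is determined by its second component. By Lemma 4.5 and Theorem 1.2, it induces an isomorphism $\mathcal N/\mathcal B^\circ\simeq(\mathfrak g_+)_\sigma$.

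We apply Proposition 3.1(c) twice, with $H=\mathcal B$. The first time we use $\mathcal N\subset\mathrm{Sh}$, and the second time $\{x_{\widetilde\tau(y)}\mid y\in\mathcal N\}\subset\mathcal R$. In both cases $\tau$ is injective, since $\bar\Delta$ is injective on $\mathcal N$. The two images in $\mathfrak D(\mathcal B)$ coincide. We obtain
$$\mathcal L\simeq\mathcal B\langle(\mathfrak g_+)_\sigma\rangle\hookrightarrow\mathcal R,\tag{5.1}$$
compatibly with the maps $\operatorname{Fr}$.

*Proof of Theorem 1.3.* We must show that $\mathcal L=\mathcal L_{\mathfrak q}$. By (5.1) and §2.4, both have Hilbert series
$$\mathcal H_{\mathcal B}(t)\prod_{\beta\in\mathfrak O_+}(1-t^{\underline\beta})^{-1}.$$
So it suffices to prove that $\mathcal N\subset\mathcal L_{\mathfrak q}$.

Put $I=\sum_\beta z_\beta\widetilde{\mathcal B}$ and $I'=\sum_\beta z_\beta\widetilde{\mathcal B}_\varepsilon$. Then $\mathcal B=I^\perp$ inside $\mathcal L_{\mathfrak q}$, and $I'=I\widetilde{\mathcal B}_\varepsilon=\widetilde{\mathcal B}_\varepsilon I$. Hence an element $y\in\mathcal L_{\mathfrak q}$ of positive degree satisfies $\bar\Delta y\in\mathcal B\otimes\mathcal B$ if and only if $y(I')=0$. Moreover, $I=I'\oplus\bigoplus_\beta\Bbbk z_\beta$, and $I'$ is spanned by PBW monomials.

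Let $y$ be the element dual to $z_\beta$ in the PBW basis. Then $y\notin\mathcal B$ and $\bar\Delta y\in\mathcal B\otimes\mathcal B$. Since
$$\bar\Delta[y,e_j]=[\bar\Delta y,\Delta e_j]\in\mathcal B\otimes\mathcal B,$$
the element $[y,e_j]$ kills $I'$. It also kills every $z_\gamma$, because its degree is not in $Y$. So $[y,e_j]\in\mathcal B$, and $y\in\mathcal N_{\underline\beta}$.

By Lemma 4.5(b) and Theorem 1.2, these elements $y$ span $\mathcal N$ modulo $\mathcal B^\circ$. Thus $\mathcal N\subset\mathcal L_{\mathfrak q}$. ∎

### 5.2. The negative part

The matrix $\bar{\mathfrak q}$ has the same roots, Cartan roots and lattice $Y$ as $\mathfrak q$. The defining relations show that there is a Hopf algebra isomorphism $\omega:\mathfrak u_{\bar{\mathfrak q}}\to\mathfrak u_{\mathfrak q}$ with
$$E_i\mapsto f_i,\qquad F_i\mapsto-K_i^{-1}E_i,\qquad K_\gamma\mapsto L_\gamma^{-1},\qquad L_\gamma\mapsto K_\gamma^{-1}.$$

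**Lemma 5.1.** *The map $\omega$ extends to a Hopf algebra isomorphism $\mathcal U_{\bar{\mathfrak q}}\to\mathcal U_{\mathfrak q}$ that reverses degrees.*

*Proof.* Identify the two doubles by $\omega$, and reverse the grading of $\mathcal U_{\bar{\mathfrak q}}$. The projection $\mathcal U_{\bar{\mathfrak q}}\to\Bbbk Q$, followed by $\gamma\mapsto-\gamma$, extends $\pi$. Use the elements $K_\gamma\in\mathfrak u_{\mathfrak q}$ as a section. They act on elements of degree $\beta$ by $\chi(\gamma,\beta)$. So $\mathcal U_{\bar{\mathfrak q}}=A\#\Bbbk Q$, where $A\supset R$ is a Hopf algebra in $\mathcal V$ whose underlying algebra is $\mathcal R_{\bar{\mathfrak q}}$.

Let $x$ be one of the generators $x_\delta$ of $\mathcal R_{\bar{\mathfrak q}}$, of new degree $\lambda\in Y$. By (2.1), the old and new braided commutators with $x$ agree. Since $K_\lambda=L_\lambda$, in $\mathcal U_{\bar{\mathfrak q}}$ we have
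$$\Delta x\in x\otimes1+K_\lambda\otimes x+\mathfrak u\otimes\mathfrak u.$$
Hence $x\in\mathcal N(A,R)$.

The condition $\tau(x)=0$ says that $[x,R]=0$ and $\Delta x=x\otimes1+K_\lambda\otimes x$. This does not depend on the section, so $\tau$ remains injective on the span of these generators. By Proposition 3.1(c), $A\simeq R\langle\mathfrak s\rangle$ for a perfect subalgebra $\mathfrak s\subset\mathfrak d$ of dimension $\dim\mathfrak g$. Thus $\mathfrak s=\mathfrak g_\sigma$. ∎

### 5.3. End of the proof of Theorem 1.1

(b) Embed $\mathcal L_{\mathfrak q}$ by (5.1) and Theorem 1.3, and embed $\mathcal L_{\bar{\mathfrak q}}$ through Lemma 5.1. The primitive elements $x_{(d_h,0)}$, $h\in\mathfrak h$, commute with each other and with $G$. Together with $G$ they generate a copy of $\Bbbk G\otimes U(\mathfrak h)$.

Filter $\mathcal U_{\mathfrak q}$ by the number of factors $x_\delta$. By Proposition 3.1(a), the associated graded algebra is $\mathfrak u\otimes S(\mathfrak g)$ as a vector space. In it, homogeneous elements of $\mathfrak g$ commute up to non-zero scalars with each other and with the generators of $\mathfrak u$. The three subalgebras have associated graded spaces
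$$\mathcal B\otimes S(\mathfrak g_+),\qquad\Bbbk G\otimes S(\mathfrak h),\qquad\mathcal B^-\otimes S(\mathfrak g_-),$$
where $\mathcal B^-$ is generated by the $f_j$. The triangular decomposition of $\mathcal U_{\mathfrak q}$ therefore follows from those of $\mathfrak u$ and $\mathfrak g$. The restricted exact sequence comes from (5.1) and Proposition 3.1(b).

(c) If $\chi(Q,Y)=1$, then $\sigma=1$ and $Q$ acts trivially on $U(\mathfrak g)$. So $\operatorname{Fr}\otimes\varepsilon:\mathcal R\#\Bbbk Q\to U(\mathfrak g)$ is a map of ordinary Hopf algebras. For $\delta$ of degree $\lambda$, the induced coaction sends $K_\lambda^{-1}x_\delta$ to
$$K_\lambda^{-1}x_\delta\otimes1+1\otimes\operatorname{Fr}(x_\delta).$$
Ordered monomials in the elements $K_\lambda^{-1}x_\delta$ then give a $\mathfrak u$-linear and colinear isomorphism $\mathfrak u\otimes U(\mathfrak g)\simeq\mathcal U_{\mathfrak q}$, as in Proposition 3.1(b).

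(d) The isomorphism $\mathfrak D(R_{\rho_i(\mathfrak q)})\to\mathfrak D(R)$ given by Lemmas 3.2 and 4.4 conjugates first components by $T_i$, and sends $\tau(a)$ to $\tau(T_ia)$. So it matches the defining relations of $\mathcal R_{\rho_i(\mathfrak q)}$ with those of $\mathcal R_{\mathfrak q}$. The resulting algebra isomorphism extends to the bosonizations by $K_\gamma\mapsto K_{s_i\gamma}$. ∎

**Remark 5.2.** The construction is essentially forced. Let $A\supset R$ be a bialgebra in $\mathcal V$ generated by $R$ and $\mathcal N(A,R)$. Suppose that $A$ has no non-zero primitive element $x$ with degree in $Y$ and $[x,R]=0$. By Proposition 3.1(c) and Theorem 1.2, $A\simeq R\langle\mathfrak s\rangle$ for a graded subalgebra $\mathfrak s\subset(\mathfrak g\oplus\mathfrak z)_\sigma$.

**Remark 5.3.** In the setting of Theorem 1.1(c), suppose that $q_{ij}^n=1$ for all $i,j$. Then $K_i^n$ and $L_i^n$ are central in $\mathcal U_{\mathfrak q}$. Setting them equal to $1$ gives an extension of a finite-dimensional Hopf algebra by $U(\mathfrak g)$, as in (1.1).

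### 5.4. Examples

Neither of the following diagrams belongs to a one-parameter family. Their Cartan roots are taken from [AAR3, §4].

**Example 5.4.** The diagram $\mathfrak{ufo}(2)$ is a chain with vertex labels $\zeta,\zeta,\zeta,\zeta,-1,\zeta$ and all edge labels $\zeta^{-1}$, where $\zeta$ has order $4$. Every Cartan root has $N_\beta=4$, and $\underline{\mathfrak O}$ has type $E_6$. Choose all $q_{ij}$ to be fourth roots of unity. Then $Y\subset4Q$ and $\chi(Q,Y)=1$, so we get an exact sequence of ordinary Hopf algebras
$$\mathfrak u\hookrightarrow\mathcal U_{\mathfrak q}\twoheadrightarrow U(\mathfrak e_6).$$

**Example 5.5.** The diagram $\mathfrak g(2,6)$ is a chain with vertex labels $\zeta,\zeta,-1,\zeta,\zeta$ and all edge labels $\zeta^{-1}$, where $\zeta$ has order $3$. Every Cartan root has $N_\beta=3$ and an even coefficient at $\alpha_3$, and $\underline{\mathfrak O}$ has type $A_5$. Choose all entries other than $q_{33}$ to be cube roots of unity. Then $\chi(Q,Y)=1$, and we get
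$$\mathfrak u\hookrightarrow\mathcal U_{\mathfrak q}\twoheadrightarrow U(\mathfrak{sl}_6).$$
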